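# Varieties on the Severi lines

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $X$ be a smooth complex projective variety of general type and maximal Albanese dimension, of dimension $n\ge3$ and irregularity $q$. We prove that
$$\operatorname{vol}(X)\ \ge\ 2\,n!\,\bigl(\chi(\omega_X)+q-n\bigr).$$
This extends to every dimension the inequality $K^2\ge4\chi+4(q-2)$ which defines the Severi lines for surfaces. It is sharp for all $n$ and $q$, it needs no hypothesis on the slope, and, unlike the inequality for surfaces, it has no exceptions.

When $q>n$ and $\operatorname{vol}(X)<3\,n!\,\chi(\omega_X)$, we show that equality characterizes certain double covers of the product of a curve and a principally polarized Abelian variety.

## Introduction

The purpose of this paper is to determine the Severi lines in dimension at least three and to describe the varieties of small slope lying on them.

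A minimal surface of general type and maximal Albanese dimension satisfies the Severi inequality $K^2\ge4\chi$ [Pa]. Assuming $K^2<\frac92\chi$, Lu and Zuo [LZ] improved this to $K^2\ge4\chi+4(q-2)$. In the same range and for $q\ge3$, Conti [Co, Theorem 1] described the equality case: the canonical model is a double cover of $C\times E$, with $E$ elliptic, whose branch divisor has an explicit class of degree two on $E$. Recently Du, Ling and Lü [DLL], building on the inequality $K^2\ge6\chi+2q-6$ for a birational Albanese morphism [DL], removed the slope hypothesis from the inequality. The only exceptions are the symmetric squares of curves of genus three and the products with a factor of genus two.

In dimension $n$, Barja [Ba] and Zhang [Zh] proved $\operatorname{vol}(X)\ge2\,n!\,\chi(\omega_X)$, and equality forces $q=n$ [BPS2]. Refinements that take $q$ into account are the subject of Question (2) in the introduction of Jiang's paper [Ji]. Our main result gives the optimal linear term in $q$.

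**Theorem A.** *Let $X$ be a smooth complex projective variety of general type and maximal Albanese dimension, with $n=\dim X\ge3$ and $q=q(X)$. Then*
$$\operatorname{vol}(X)\ge2\,n!\,\chi(\omega_X)+2\,n!\,(q-n).$$

Equality occurs for every $n\ge 3$, every $q\ge n$ and every value $\chi(\omega_X)\ge\max\{1,q-n\}$ (Example 5.1). The second result extends Conti's classification. The slope $\frac92$ for surfaces corresponds to $\frac94\,n!$, and we can go up to $3\,n!$.

**Theorem B.** *Assume moreover that $q>n$ and $\operatorname{vol}(X)<3\,n!\,\chi(\omega_X)$. Then equality holds in Theorem A if and only if the canonical model of $X$ is a flat double cover of $C\times B$ with associated line bundle $D\boxtimes\Theta$, where $C$ is a curve of genus $q-n+1$, $(B,\Theta)$ is a principally polarized Abelian variety of dimension $n-1$, and $\deg D>q-n$.*

Some slope hypothesis is necessary in Theorem B (Example 5.2). We do not classify the equality cases of larger slope, and we do not treat the gap theorem or the results in positive characteristic of [Co].

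The paper is organized as follows. Section 1 contains preliminaries. In Section 2 we study fibrations and double covers, which will reduce Theorem A to varieties birational to a nondegenerate subvariety of an Abelian variety. In Section 3 we use the Frobenius morphism to bound the continuous rank on a curve in terms of its normal bundle. In Section 4 we apply this bound to nondegenerate subvarieties. Section 5 contains the examples and the proofs of Theorems A and B.

### Notations and conventions

Varieties are complex, projective and, unless they are images or canonical models, smooth. We change birational model freely. A fibration has connected fibres. For a line bundle $L$ on an $n$-fold $X$ we put
$$v(L)=\frac{\operatorname{vol}(L)}{n!},\qquad v(X)=v(K_X),\qquad\chi(X)=\chi(\omega_X),\qquad c(X)=q(X)-n.$$
Theorem A then reads $v\ge2\chi+2c$. We write $t_+=\max\{t,0\}$. The moving part of a linear series $W$, on a model where it is free, is $\operatorname{mov}W$. The *slopes* of a vector bundle on a curve are its Harder–Narasimhan slopes, repeated according to rank.

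## 1. Preliminaries

### 1.1 Continuous rank and generic vanishing

Let $a\colon X\to A$ be a morphism to an Abelian variety of dimension $q$, generically finite onto its image and injective on $\operatorname{Pic}^0$. The continuous rank $h^0_a(L)$ is the minimum of $h^0(L\otimes\alpha)$ for $\alpha\in\operatorname{Pic}^0(A)$.

We use the covering trick of [Pa]. Let $a_\ell\colon X_\ell\to A$ be the base change of $a$ by multiplication by $\ell$. Pull-back to $X_\ell$, which we omit from the notation, multiplies $v$ and $h^0_a$ by $\ell^{2q}$. Fix $H$ very ample on $A$ and put $H_\ell=a_\ell^*H$. An intersection number with $i$ factors $H_\ell$ and all other factors coming from $X$ is a constant times $\ell^{2q-2i}$.

**Theorem 1.1** ([Ba], [BPS1], [BPS2]). *Suppose $h^0_a(L)>0$.*

1. *After blowing up, the sections of the general twists $L\otimes\alpha$ generate an invertible subsheaf $M\subset L$, the continuous moving part. One has $h^0_a(M)=h^0_a(L)$, and $|M|$ is free on $X_\ell$ for $\ell$ large and divisible.*
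2. *$v(L)\ge h^0_a(L)$.*
3. *If $K_X-L$ is pseudoeffective then $v(L)\ge2h^0_a(L)$, with strict inequality if $q>n\ge2$.*

Generic vanishing [GL] gives $H^i(X,\alpha)=0$ for $i<n$ and general $\alpha$, so $h^0_a(K_X)=\chi(X)$.

**Theorem 1.2.** *Let $a$ be the Albanese morphism and $V^i=\{\alpha\mid H^i(\omega_X\otimes\alpha)\neq0\}$.*

1. ([GL], [Si]) *Every component of $V^i$ has the form $\tau+\operatorname{Pic}^0(A/B)$, where $\tau$ is torsion and the image of $X$ in $A/B$ has dimension at most $n-i$.*
2. ([PP]) *$\chi(X)\ge\min_{i>0}(\operatorname{codim}V^i-i)$. If this minimum is positive, $a_*\omega_X$ is M-regular.*
3. ([PP], [De]) *An M-regular sheaf is generated by the sections of its general twists. Its pull-back under multiplication by a large and divisible $\ell$ is globally generated.*
4. ([EL]) *If $a(X)$ is of general type, then $\chi(X)>0$.*

**Theorem 1.3** ([Ji]). *If $X$ is of general type and maximal Albanese dimension, then $v(X)\ge2$. If equality holds and $n\ge2$, its canonical model is a flat double cover of $\operatorname{Alb}(X)$ whose associated line bundle is a principal polarization.*

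### 1.2 Okounkov bodies

Let $u_1,\dots,u_n$ be a transcendence basis of $\mathbb C(X)$ and let $x$ be a very general point. For a nonzero section $s$, let $\operatorname{ord}(s)\in\mathbb N^n$ be the lexicographically smallest exponent of its expansion in the $u_i-u_i(x)$. For a linear series $W$, the set $\operatorname{ord}(W)$ has $\dim W$ elements and does not depend on $x$. The series is generically finite exactly when this set contains $0$ and the unit vectors.

For $L$ big, the closure $\Delta(L)$ of $\bigcup_m\frac1m\operatorname{ord}H^0(mL)$ is a convex body of volume $|\Delta(L)|=v(L)$. Moreover $\Delta(L)=\bigcap_m\Delta(L+D_0/m)$ for $D_0$ ample [LM].

Let $X^{(r)}$ be the component through $x$ of the fibre of $(u_1,\dots,u_r)$. For $\mathbf j\in\mathbb N^r$, take the sections in $W$ whose order begins with $\mathbf j$. Their leading coefficients along $X^{(r)}$ form a linear series $W_{\mathbf j}$, and $\operatorname{ord}(W_{\mathbf j})$ is the fibre of $\operatorname{ord}(W)$ over $\mathbf j$.

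**Lemma 1.4.**

1. *The sets $\operatorname{ord}(W)\subset\mathbb N^n$ and $\Delta(L)\subset\mathbb R_{\ge0}^n$ are stable under decreasing the coordinates.*
2. *If $W\subset H^0(L)$ and both $L$ and $M=\operatorname{mov}W_{\mathbf j}$ are big, then $\Delta(L)\supset\prod_i[0,j_i]\times\Delta(M)$.*

*Proof.* (1) Take a holomorphic family $s_y\in W$ having order $\mathbf m$ at $y$, for $y$ near $x$. If $m_i>0$, then $\partial s_y/\partial y_i\in W$ has order $\mathbf m-e_i$.

(2) Choose $w\in W_{\mathbf j}$ with $w(x)\ne0$. The section ring of $M$ is finite over $\operatorname{Sym}W_{\mathbf j}$. So there are finitely many rational functions $g_i$ such that $H^0(mM)/w^m\subset\sum g_i\,(W_{\mathbf j}/w)^m$ for all $m$. Write $g_i=b_i/b_0$, with sections $b_i$ of an ample divisor $D_0$ on $X$ and $b_0(x)\neq0$. Then $b_0H^0(mM)\subset H^0(mL+D_0)_{m\mathbf j}$. Let $m\to\infty$ and apply (1). ∎

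On $X_\ell$ we take $u_i=h_i/h_0$, with $h_i$ general sections of $H$. Then $\Gamma=X_\ell^{(n-1)}$ is a smooth complete intersection curve. For $\mathbf j\in\mathbb N^{n-1}$ with $W_{\mathbf j}\ne0$ put
$$r_{\mathbf j}=\dim W_{\mathbf j}-1,\qquad d_{\mathbf j}=\deg\operatorname{mov}W_{\mathbf j}.$$
The symbol $\sum'$ denotes a sum over the indices all of whose entries are positive.

**Lemma 1.5.** *Fix $L$ on $X$. Uniformly in $0\ne W\subset H^0(X_\ell,L)$,*
$$\dim W={\sum}'r_{\mathbf j}+O(\ell^{2q-2}),\qquad{\sum}'d_{\mathbf j}\le v(\operatorname{mov}W).$$
*If $K_X-L$ is pseudoeffective, then $2r_{\mathbf j}\le d_{\mathbf j}$, and hence $2\dim W\le v(\operatorname{mov}W)+O(\ell^{2q-2})$.*

*Proof.* The series $W_{\mathbf j}$ consists of sections of $(L-|\mathbf j|H_\ell)|_\Gamma$. Hence $|\mathbf j|=O(\ell^2)$ and $\dim W_{\mathbf j}=O(\ell^{2q-2n+2})$. There are $O(\ell^{2n-2})$ indices, of which $O(\ell^{2n-4})$ have a zero entry. This gives the first formula.

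If $\sum'd_{\mathbf j}>0$, then $\operatorname{mov}W$ is big, and by Lemma 1.4 its body contains the boxes $\prod_i[j_i-1,j_i]\times[0,d_{\mathbf j}]$. The last assertion is Clifford's theorem, since $d_{\mathbf j}\le K_X\cdot\Gamma\le2g(\Gamma)-2$. ∎

Injectivity on $\operatorname{Pic}^0$ was used here only to know that $X_\ell$ is connected.

## 2. Fibrations and double covers

In this section we bound $v-2\chi$ from below in terms of a fibration, of a double cover, and of the degree of $a$.

### 2.1 Fibrations

The next proof uses the Harder–Narasimhan filtration as in Xiao's slope inequality [Xi]. Over a curve, compare the relative Severi inequality of Hu and Zhang [HZ].

**Theorem 2.1.** *Let $f\colon X\to Z$ be a fibration between varieties of general type and maximal Albanese dimension, with general fibre $F$ and $0<k=\dim Z<n$. Then*
$$v(X)-2\chi(X)\ge\tfrac12\,v(Z)\,v(F).$$
*If equality holds and $k\ge2$, then $v(X)=4\chi(X)$.*

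*Proof.* The fibre $F$ generates the kernel of $\operatorname{Alb}(X)\to\operatorname{Alb}(Z)$, which has dimension $\beta=q-q(Z)$. For a large prime $\ell$ we get a fibration $X_\ell\to Z_\ell$ with connected general fibre $F_\ell$.

Choose $u_1,\dots,u_k$ on $Z_\ell$ and $u_{k+1},\dots,u_n$ on $X_\ell$ as in §1.2. Let $\Gamma=Z_\ell^{(k-1)}$, let $g$ be its genus, and put $y=f(x)$. We use the following form [CJPW] of Kawamata's product formula $v(X)\ge v(Z)v(F)$ [Ka]:
$$\Delta:=\Delta(K_{X_\ell})\ \supset\ \Delta':=\Delta(K_{Z_\ell})\times\Delta(K_{F_\ell}).$$

Let $W=H^0(K_{X_\ell})$. For $\mathbf j\in\mathbb N^{k-1}$ let $M_{\mathbf j}=\operatorname{mov}W_{\mathbf j}$, a divisor on a model of $f^{-1}(\Gamma)$. Let $\mathcal E\subset f_*M_{\mathbf j}$ be generated by the global sections, and let $\mathcal E^t$ be its Harder–Narasimhan subsheaf with slopes $\ge t$.

Put $w(t)=\frac12$ for $t\le2g-2$ and $w(t)=1$ otherwise. Riemann–Roch and Clifford's theorem for semistable bundles [BGN] give
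$$\dim W_{\mathbf j}\le h^0(\mathcal E)\le\operatorname{rk}\mathcal E+\int_0^\infty w(t)\operatorname{rk}\mathcal E^t\,dt.$$
The fibre $\mathcal E^t_y$ is a subseries of $|K_{F_\ell}|$. So Lemma 1.5 gives
$$2\operatorname{rk}\mathcal E^t\le v(\operatorname{mov}\mathcal E_y^t)+O(\ell^{2\beta-2}).$$

For rational $0<t'<t$ and $m$ large and divisible, $(\operatorname{Sym}^m\mathcal E^t)(-mt'y)$ is globally generated. Hence $(\mathcal E^t_y)^m\subset H^0(mM_{\mathbf j})_{mt'}$. By Lemma 1.4, applied twice, the slice of $\Delta$ over any point of $\prod_i[0,j_i]\times\{t\}$ has volume at least $v(\operatorname{mov}\mathcal E^t_y)$.

If $\mathcal E^t\neq0$, then $M_{\mathbf j}-tF_\ell$ is pseudoeffective. Intersecting with $H_\ell^{n-k}$ gives $|\mathbf j|=O(\ell^2)$ and $t=O(\ell^{2q(Z)-2k+2})$. Also $\operatorname{rk}\mathcal E=O(\ell^{2\beta})$. Thus the error terms, the terms $\operatorname{rk}\mathcal E$ and the indices with a zero entry contribute $O(\ell^{2q-2})$ in total. Summing over $\mathbf j$,
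$$2\ell^{2q}\chi(X)\le2\dim W\le|\Delta|-\tfrac12\bigl|\Delta\cap\{x_k\le2g-2\}\bigr|+O(\ell^{2q-2}).$$
On $\Delta'$ we have $x_k\le K_Z\cdot\Gamma\le2g-2$. The inequality follows as $\ell\to\infty$.

Suppose $k\ge2$. Let $\eta$ be the degree on $\Gamma$ of the polarization defining $u_1$. Then $x_k\le2g-2-\eta x_1$ on $\Delta'$, and $x_k\le\kappa\ell^2\eta$ on $\Delta$, with $\kappa$ independent of $\ell$. Fix a small $\varepsilon>0$. On each line parallel to the $x_k$-axis with $x_1\ge\varepsilon\ell^2$, a fraction at least $\varepsilon/\kappa$ of $\Delta\setminus\Delta'$ lies in $\{x_k\le2g-2\}$. The part of $\Delta$ with $x_1\le\varepsilon\ell^2$ has volume $O(\varepsilon\ell^{2q})$.

So equality forces $|\Delta\setminus\Delta'|=o(\ell^{2q})$. This means $v(X)=v(Z)v(F)$, and then $v(X)=4\chi(X)$. ∎

### 2.2 Factors of the Albanese morphism

**Proposition 2.2.** *Suppose that $q>n\ge2$ and that $a$ factors through a rational map $X\dashrightarrow X'$ of degree two, with $X'$ of general type. Then*
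$$v(X)-2\chi(X)>v(X')-2\chi(X').$$

*Proof.* We may assume that $X\to X'$ is a flat double cover branched on a smooth divisor $R\in|2L|$. Put $K=K_{X'}$ and $P=K+L$. Then $v(X)=2v(P)$ and $\chi(X)=\chi(X')+h^0_a(P)$. We must show that $v(P)-h^0_a(P)>\frac12v(K)$.

Apply §1.2 to $W=H^0(X'_\ell,P)$, and let $g$ be the genus of $\Gamma$. Clifford and Riemann–Roch give $r_{\mathbf j}\le d_{\mathbf j}-\frac12\min\{d_{\mathbf j},2g-2\}$, and the right side increases with $d_{\mathbf j}$. By Lemmas 1.4 and 1.5,
$$\ell^{2q}h^0_a(P)\le|\Delta(P)|-\tfrac12\bigl|\Delta(P)\cap\{x_n\le2g-2\}\bigr|+O(\ell^{2q-2}).$$
The last body contains $\Delta(K)$, so $v(P)-h^0_a(P)\ge\frac12v(K)$.

Suppose equality holds. The argument ending the proof of Theorem 2.1, applied to $\Delta(K)\subset\Delta(P)$, gives $v(P)=v(K)=2h^0_a(P)$. Subtracting $\frac12R$ from $P$ does not change the volume, so $\frac12R$ lies in the negative part of the divisorial Zariski decomposition of $P$ [FKL, Theorem A]. Hence $K-M$ is pseudoeffective for the continuous moving part $M$ of $P$. But $v(M)\le v(P)=2h^0_a(M)$, contradicting Theorem 1.1(3). ∎

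The next proposition raises the constants $\frac52$ and $\frac94$ of [BPS1] when $n\ge3$. The use of the multiplication map and the induction follow that paper.

**Proposition 2.3.** *Let $n\ge3$ and let $K_X-L$ be effective.*

1. *If $a$ is birational onto its image, then $v(L)\ge3h^0_a(L)$.*
2. *If $a$ is not composed with an involution, then $v(L)\ge\frac{17}7h^0_a(L)$.*

*Proof.* The hypotheses on $a$ depend only on the monodromy group of $X\to a(X)$. This group is unchanged on $X_\ell$ for a prime $\ell>\deg a$. By Bertini it is also unchanged on general members of $a_\ell^*|H|$.

We may assume $h=h^0_a(L)>0$ and replace $L$ by its continuous moving part $M$.

Let $n=3$. We first show that
$$h^0_a(2M)\le3h+3v(M).\tag{1}$$
For this we may pass to a cover on which $|M|$ is free. Let $S\supset C\supset\Sigma$ be cut out by one, two and three general members of $|M|$. Generic vanishing on $X$ and $S$ gives $h^0_a(S,M)=h^0_a(C,M)=h$.

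The divisor $K_C+\Sigma-4M$ is effective and disjoint from $\Sigma$. By the residue theorem, the restrictions to $\Sigma$ of $H^0(C,2M\otimes\alpha)$ and $H^0(C,2M\otimes\alpha^{-1})$ are orthogonal for a perfect pairing. For general $\alpha$ each therefore has dimension at most $M^3/2=3v(M)$. The three restriction sequences for $2M$ give (1).

Now twist $M$ by a very general $\alpha$ and apply §1.2 to $W=H^0(X_\ell,M)$, with $\ell$ a large prime. Let $s_{\mathbf j}=\dim(W_{\mathbf j}\cdot W_{\mathbf j})$. Lemma 1.4(1) gives $\ell^{2q}h^0_a(2M)\ge4\sum's_{\mathbf j}$.

Since $W$ is complete, $W_{\mathbf j+e_1}\cdot H^0(H)\subset W_{\mathbf j}$. So, if $W_{\mathbf j+e_1}\neq0$, the morphism $\Gamma\to A$ factors through the map given by $W_{\mathbf j}$. The remaining $O(\ell^2)$ indices contribute $O(\ell^{2q-2})$ and may be ignored.

If $W_{\mathbf j}$ is birational, then $d_{\mathbf j}\ge2r_{\mathbf j}$, and Castelnuovo's lemma [ACGH, III.2] gives $s_{\mathbf j}\ge3r_{\mathbf j}$. If its map has degree at least three, then $d_{\mathbf j}\ge3r_{\mathbf j}$ and $s_{\mathbf j}\ge2r_{\mathbf j}$. Degree two is excluded by the hypotheses. Summing, we get $h^0_a(2M)\ge12h$ in case 1 and $\frac14h^0_a(2M)+v(M)\ge5h$ in case 2. Together with (1), this proves both statements.

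Let $n>3$. Take a general $T\in a_\ell^*|H|$. Let $M_j$ be the continuous moving part of $M-jH_\ell$, for those $j\ge0$ for which it is defined. Restriction to $T$ gives
$$\ell^{2q}h\le\sum_{j\ge0}h^0_a(T,M_j).$$
Since $M_{j-1}-M_j-H_\ell$ is effective, $M_{j-1}^n\ge M_j^n+nM_j^{n-1}H_\ell$. Hence $\ell^{2q}v(M)\ge\sum_{j\ge1}v(M_j|_T)$. As $v(M_0|_T)=O(\ell^{2q-2})$, we conclude by induction. ∎

## 3. The Frobenius morphism and the continuous rank on curves

Let $a\colon C\to A$ be any nonconstant morphism from a smooth curve, and let $V=T_0A$. We denote by $N_C$ the quotient of $V\otimes\mathcal O_C$ by the saturation of $T_C$. The truncated symmetric powers used below are familiar from the canonical filtration of Frobenius direct images [Su].

**Theorem 3.1.** *Let $\mu_1,\dots,\mu_{q-1}$ be the slopes of the successive quotients of a filtration of $N_C$ by subbundles. For every line bundle $L$ on $C$,*
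$$h^0_a(L)\le\int_{[0,1]^{q-1}}\Bigl(\deg L-\sum\mu_it_i\Bigr)_+dt.$$

*Proof.* If $E$ is semistable of slope $\mu$, the class $\mathcal O(1)-\mu\cdot(\text{fibre})$ on $\mathbb P(E)$ is nef and not ample [Mi]. So on some finite cover $E$ has a quotient line bundle whose degree, divided by the degree of the cover, is arbitrarily close to $\mu$. The normalized slopes of the kernel are then also close to $\mu$.

By induction and continuity of the integral, we may assume that $\pi^*N_C$ has a complete flag with quotients of degrees $\mu_i\deg\pi$, for some finite cover $\pi$. Reduce these data modulo a large prime $p$. By semicontinuity $h^0_a(L)$ does not decrease.

Let $\mathrm{Fr}\colon A_1\to A$ and $\mathrm{Fr}\colon C_1\to C$ be the Frobenius morphisms, linear over the algebraically closed ground field $k$. Let $a_1\colon C_1\to A_1$ be the induced map, $G=\ker(A_1\to A)$ and $\widetilde C=C\times_AA_1$.

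The sheaf $\mathrm{Fr}_*\mathcal O_{A_1}$ is the Fourier–Mukai transform of the structure sheaf of a subgroup scheme of $\operatorname{Pic}^0(A)$ of length $p^q$ [Mu]. Cohomology commutes with base change over a dense open subset of $\operatorname{Pic}^0(A)$. Replacing $L$ by a general twist, we obtain
$$h^0(\widetilde C,L)=p^q\,h^0_a(L).$$

The faithfully flat map $C_1\times G\to\widetilde C$, $(x,g)\mapsto(\mathrm{Fr}(x),a_1(x)+g)$, embeds $H^0(\widetilde C,L)$ in $H^0(\mathrm{Fr}^*L)\otimes\mathcal O(G)$. For a local vector field $\xi$ on $C_1$, the image is killed by $\xi-\partial_{da_1(\xi)}$. Here $\xi$ acts through the canonical connection of $\mathrm{Fr}^*L$, and $\partial_w$ is the invariant derivation of $G$ given by $w$.

Filter $\mathcal O(G)=k[z_1,\dots,z_q]/(z_i^p)$ by the powers of its maximal ideal. The operator $\xi$ preserves the degree and $\partial_{da_1(\xi)}$ lowers it by one. So the lowest-degree term of a section in the image is killed by $\partial_{da_1(\xi)}$.

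The kernel of $\partial/\partial z_1$ is the truncated polynomial algebra in the other variables. Hence this lowest term is a section of $\mathcal T=\mathrm{Fr}^*L\otimes T^\bullet(N_{C_1}^\vee)$, where $T^\bullet$ is the symmetric algebra modulo $p$-th powers. Therefore $p^qh^0_a(L)\le h^0(\mathcal T)$.

Let $\mathcal T'\subset\mathcal T$ be generated by the global sections. Then $h^0(\mathcal T)\le\deg\mathcal T'+p^{q-1}$. On the cover, $\mathcal T$ is filtered by line bundles of normalized degrees $p\deg L-\sum j_i\mu_i$, with $0\le j_i<p$. Hence
$$p^qh^0_a(L)\le p^{q-1}+\sum_{0\le j_i<p}\Bigl(p\deg L-\sum_i j_i\mu_i\Bigr)_+.$$
Divide by $p^q$ and let $p\to\infty$. ∎

## 4. Nondegenerate subvarieties of Abelian varieties

In this section $a\colon X\to A$ is the Albanese morphism, $Y=a(X)$, $n\ge3$ and $c\ge1$. We say that $Y$ is *nondegenerate* if its image in every quotient $A/B$ has dimension $\min\{n,\dim A/B\}$. This is Ran's geometric nondegeneracy, and it implies that $Y$ is of general type.

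We assume throughout the section that **$Y$ is nondegenerate and $a$ is birational onto $Y$**. By Theorem 1.2,
$$\operatorname{codim}V^i\ge c+i\quad(i>0),\qquad\chi\ge c,\qquad a_*\omega_X\text{ is M-regular}.\tag{2}$$

### 4.1 The Gauss map

After blowing up, the Gauss map is a morphism. We get an exact sequence of vector bundles
$$0\to T'\to V\otimes\mathcal O_X\to\mathcal N\to0,\qquad T_X\subset T',\quad\operatorname{rk}\mathcal N=c.$$
Put $N=\det\mathcal N$. Then $K_X=N+R$, where $R$ is the degeneracy divisor of $T_X\to T'$.

**Lemma 4.1.** *The bundle $\mathcal N$ has no trivial quotient on the normalization of any curve through a very general point.*

*Proof.* Such a quotient gives a nonzero $1$-form vanishing on $T'$ along the curve. This form vanishes on the Abelian subvariety $B$ generated by the curve, so it comes from $A/B$. There are countably many Abelian subvarieties, so $X\to A/B$ is neither generically finite nor dominant. This contradicts nondegeneracy. ∎

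In particular every nonzero quotient bundle of $\mathcal N$ has big determinant.

**Lemma 4.2.** *Let $c\ge2$.*

1. *If $\mathcal G$ is a quotient bundle of $\mathcal N$ of rank $c-1$ on some model of $X$, then $(\det\mathcal G)^n\ge2(c-1)$.*
2. *$N^n\ge n^2(c-1)+n+1$.*
3. *If $n=3$, then $N^3\ge N_0$, where $N_0=24$ for $c=3$ and $N_0=12c-10$ otherwise.*

*Proof.* Let $W\subset H^0(P)$ be a free and generically finite series of dimension $h$. A general $n$-dimensional subspace of $W$ is determined by its zero-cycle, and all these cycles are rationally equivalent. By Voisin [Vo, Theorem 3.1], a family of rationally equivalent effective zero-cycles of degree $\delta$ on an Abelian variety has dimension at most $\delta-1$. Since $a$ is birational,
$$P^n\ge n(h-n)+1.\tag{3}$$

(1) Cut $X$ by $n-1$ general members of the Plücker series of $\mathcal G$. On the resulting curve, $c$ general elements of $V$ generate $\mathcal G$. Their $c$ maximal minors are linearly independent there, because a relation would give a trivial quotient. So $h\ge c+n-1$, and (3) applies.

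(2) Suppose that $n$ independent $1$-forms have zero wedge product. By the generalized Castelnuovo–de Franchis theorem [Ca], $X$ then fibres over a variety $Z$ of maximal Albanese dimension with $\dim Z<\min\{n,q(Z)\}$. This contradicts nondegeneracy. So $\operatorname{Gr}(n,V^\vee)$, of dimension $nc$, maps finitely to the Plücker system of $N$. Thus $h\ge nc+1$, and (3) applies.

(3) Let $m$ be the degree of the Gauss map and $e$ the degree of its image $G$, so that $N^3=me$. Let $g$ be the geometric genus of a general curve section $\Gamma$ of $G$. Put $r=3c-3\le\operatorname{codim}G$, so that $12c-10=4r+2$. Then $e\ge r+1$, which settles $m\ge4$. Castelnuovo's bound gives
$$g\le\sum_{i\ge1}(e-1-ir)_+.$$

*Case $m=1$.* Here $2g-2=(K_X+2N)N^2\ge3e$, and the bound forces $e\ge4r+2$.

*Case $m=2$.* The linear part of the covering involution preserves the general tangent space of $Y$. Suppose it has two nonzero eigenspaces. Then the images of $Y$ in the two corresponding quotients of $A$ have dimensions adding up to $n$, which contradicts nondegeneracy.

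So the linear part is $\pm1$. The $2$-forms of $A$ descend to a resolution $\widetilde G$ and generically generate $\Omega^2_{\widetilde G}$. Hence $\kappa(\widetilde G)\ge0$ and $2g-2\ge2e$, which forces $e\ge3r+2$.

*Case $m=3$.* For $c=2,3$, part (2) and divisibility by $3$ give $N^3\ge15$ and $N^3\ge24$ respectively. Let $c\ge4$ and suppose $3e\le4r$. Then $g\le e/4$, so $-K_{\widetilde G}\cdot\Gamma>\frac32e$.

By Miyaoka–Mori [MM], a general point of $G$ lies on a rational curve of degree at most $6e/(-K_{\widetilde G}\cdot\Gamma)<4\le c$. On this curve the universal quotient bundle, of rank $c$, has a trivial summand. This contradicts Lemma 4.1. ∎

### 4.2 Complete intersections of canonical divisors

After a further blow-up, the image $M$ of $a^*a_*\omega_X\to\omega_X$ is invertible. Then $a_*M=a_*\omega_X$, the divisor $M-N$ is effective, and
$$d:=M^n\le n!\,v(X).$$
By (2), for $\ell$ large and divisible $a_{\ell*}M$ is globally generated and $|M|$ is free on $X_\ell$. Let $C\subset X_\ell$ be the intersection of $n-1$ general members of $|M|$. Since $H^0(\alpha)=0$ at each step of the restriction, $h^0_a(C,M)\ge\ell^{2q}\chi$.

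**Lemma 4.3.** *The total order of vanishing $\rho$ of the differential of $C\to A$ satisfies $2\rho\le R\cdot C$.*

*Proof.* The differential can vanish only on $C\cap R$. The curve $C$ meets each component $E$ of $R$ transversally, at general points $x$.

Suppose $E$ is not contracted by $a_\ell$. Then $a_\ell$ is finite over a neighbourhood of $a_\ell(x)$. Since $a_{\ell*}M$ is globally generated, $|M|$ separates the tangent vectors in $\ker da_\ell$. So the general curve $C$ is immersed at $x$.

Suppose $E$ is contracted, and let $m-1$ be the order of vanishing at $x$. Choose local coordinates $(s,u)$ such that $E=\{s=0\}$ and the curves $u=\text{const}$ belong to our family. By generality of $C$, locally $a_\ell=a_0(u)+s^mb(s,u)$.

The map $a_0$ has rank at most $n-2$. Hence the maximal minors of $da_\ell$ are divisible by $s^{m-1}\cdot s^m$. So $E$ has multiplicity at least $2m-1$ in $R$. ∎

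For $0<x\le1$ define
$$\Phi_n(x)=\frac2{3-x}\int_0^1\!\!\int_0^1\Bigl(1-\frac x2(t+t')\Bigr)^ndt\,dt'=\frac{8\bigl[1-2(1-\frac x2)^{n+2}+(1-x)^{n+2}\bigr]}{(n+1)(n+2)\,x^2(3-x)}.$$

**Proposition 4.4.** *Let $c\ge2$, and let $x>0$ satisfy $x^nd\le\min\{N^n,\,2^{n+1}(c-1)\}$. Then $x\le1$ and*
$$n!\,\chi\le d\,\Phi_n(x).$$

*Proof.* We divide all degrees on $C$ by $M\cdot C=\ell^{2q}d$. Let $\nu$ be the degree of $N$. The Hodge index inequality gives $x\le(N^n/d)^{1/n}\le\nu\le1$.

Let $\mathcal S$ be the kernel of $N_C\to\mathcal N|_C$. It contains $N_{C/X_\ell}=M^{\oplus(n-1)}$ with colength $R\cdot C-\rho$. So its slopes are at least $1$. By Lemma 4.3 their sum is $n-1+\sigma$, with $\sigma\ge\frac12(1-\nu)$.

Let $\nu_1\ge\dots\ge\nu_c\ge0$ be the slopes of $\mathcal N|_C$. Put $\nu'=\max\{\nu_1,\nu/2\}$ and $\nu''=\nu-\nu'$. The integral in Theorem 3.1 is symmetric and convex in the $\mu_i$, so it increases under majorization. We may therefore use the slopes
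$$(1+\sigma,1,\dots,1;\ \nu',\nu'',0,\dots,0).$$

*First case: $\nu''\ge x/2$.* This vector is majorized by $(1+\sigma+\nu-x,1,\dots,1;\frac x2,\frac x2,0,\dots,0)$, whose first entry is at least $\frac12(3-x)$. For $0\le\lambda\le1\le\mu$ one has
$$\int_{[0,1]^{n-1}}(\lambda-\mu t_1-t_2-\dots-t_{n-1})_+\,dt=\frac{\lambda^n}{n!\,\mu}.$$
So Theorem 3.1 for $M|_C$ gives the claim.

*Second case: $\nu''<x/2$.* The maximal destabilizing subsheaf $\mathcal L\subset\mathcal N|_C$ is a line bundle, and $\nu_1-\nu_2\ge\delta:=\nu'-\nu''>0$.

Suppose that, as $C$ varies, the sheaves $\mathcal L$ come from a saturated subsheaf of $\mathcal N$ on $X_\ell$. By uniqueness this subsheaf descends to $X$. After blowing up, the quotient becomes a bundle $\mathcal G$ as in Lemma 4.2(1). Then $\nu''\ge((\det\mathcal G)^n/d)^{1/n}\ge x/2$, a contradiction.

We now use the argument of the Grauert–Mülich theorem [HL, §3.1]. Let $U\subset H^0(M)$ define $C$, put $W=H^0(M)/U$, and let $\mathcal K=\ker(W\otimes\mathcal O_C\to M|_C)$. The universal curve is a Grassmann bundle over $X_\ell$, and its relative tangent bundle restricts on $C$ to $\mathcal K^{\oplus(n-1)}$. Since $\mathcal L$ does not descend, differentiating it along the fibres gives a nonzero map
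$$\mathcal K\to\mathcal Hom(\mathcal L,\mathcal N|_C/\mathcal L).$$

The image $\mathcal Q$ has rank at most $c-1$ and degree at most $-\delta$. By push-out we obtain an extension $0\to\mathcal Q\to\mathcal P\to M|_C\to0$, with $\mathcal P$ generated by $W$. The line bundle $L'=\det\mathcal P$ has degree at most $1-\delta$. It is the quotient of $\mathcal P$ by a trivial subbundle, so
$$h^0(L')\ge\dim W-c\ge\ell^{2q}\chi-n-c.$$
Every twist $H\otimes\alpha$ is free. Hence $h^0_a(L')\ge h^0(L')-H_\ell\cdot C\ge\ell^{2q}\chi-O(\ell^{2q-2})$.

Apply Theorem 3.1 to $L'$. Since
$$1-\delta-\nu't-\nu''t'\le1-\tfrac\nu2(t+t'),$$
we are reduced to the computation of the first case with $\nu'=\nu''=\nu/2$. The error is $O(\ell^{-2})$, and we let $\ell\to\infty$. ∎

### 4.3 Codimension at least two

**Lemma 4.5.** *Let $0<i<n$, and suppose that $V^i$ has a component $\tau+\operatorname{Pic}^0(A/B)$ of codimension $c+i$. Let $X\to Z$ be the Stein factorization of $X\to A/B$, with general fibre $F$. Then $F$ has dimension $i$ and generates $B$. Moreover $v(X)\ge v(F)$, and $v(X)\ge2v(F)$ if $\tau=0$.*

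*Proof.* The assertions on $F$ follow from nondegeneracy. The higher direct images of $\omega_X\otimes\tau$ on $A/B$ satisfy generic vanishing [Ha]. So the $i$-th one is nonzero. It is torsion-free [Ko], and hence $\tau|_F$ is trivial.

Let $e$ be the order of $\tau$. The associated étale cover $\widetilde X$ fibres, with fibre $F$, over a cyclic cover $\widetilde Z$ of $Z$ of degree $e$. The $i$-th direct image of $\omega_{\widetilde X}$ is $\omega_{\widetilde Z}$ [Ko], so $\chi(\widetilde Z)>0$.

Some eigensheaf of $\omega_{\widetilde Z}$, of rank one on $Z$, therefore has positive continuous rank. Theorem 1.1(2), applied to its continuous moving part, gives $v(\widetilde Z)\ge e$. Theorem 1.3 gives $v(\widetilde Z)\ge2$. We conclude by Kawamata's formula $e\,v(X)\ge v(\widetilde Z)v(F)$. ∎

**Theorem 4.6.** *If $c\ge2$, then $v\ge2\chi+2c$.*

*Proof.* Suppose not. By (2) and Proposition 2.3(1),
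$$c\le\chi<2c,\qquad d<2\,n!\,(\chi+c).$$

*Step 1: $n\ge4$.* Put $x_n=2.3/n$. The sequence $4\,n!\,x_n^n$ is decreasing, and it is smaller than $10.5$ for $n=4$.

We also have $\Phi_n(x_n)<\frac14$. For $4\le n\le13$ this follows from the closed formula, the largest value being $\Phi_4(0.575)=0.2475\ldots$. For $n\ge14$, the inequality $(1-u/n)^n\le e^{-u}$ gives
$$\Phi_n(x_n)\le\frac2{3-2.3/14}\Bigl(\frac{1-e^{-1.15}}{1.15}\Bigr)^2<0.2491.$$

Let $y=(\chi+c)/2c\in[1,\frac32]$ and $x=x_ny^{-1/n}$. Then $x^nd<10.5\,c\le\min\{16c-11,\,32(c-1)\}$. By Lemma 4.2(2), Proposition 4.4 applies. The function $x^2\Phi_n(x)$ is increasing, so
$$(2y-1)c=\chi\le4cy\cdot y^{2/n}\Phi_n(x_n)<c\,y^{3/2}.$$
This is impossible for $y\in[1,\frac32]$.

*Step 2: $n=3$, unless $\chi=c\le9$.* Here
$$\Phi_3(x)=\frac{(2-x)(3x^2-8x+8)}{8(3-x)}.$$
The maximum of $x\Phi_3(x)$ on $[0,1]$ is $0.1921\ldots$. Since $N_0\le16(c-1)$, Lemma 4.2(3) allows $x=(N_0/d)^{1/3}$ in Proposition 4.4. We get $6\chi<0.1925\,d^{4/3}N_0^{-1/3}$, and therefore
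$$N_0<\frac{11}{16}\cdot\frac{(\chi+c)^4}{\chi^3}.$$

The right side decreases with $\chi$ in our range. It equals $11c$ at $\chi=c$, and it is below $11c-7$ at $\chi=c+1$ when $c\ge4$. This excludes $c\ge10$, and also $\chi>c\ge4$. For $(c,\chi)=(3,5)$ the right side is below $23$, so this pair is excluded too.

Two pairs with $\chi>c$ remain. For them we apply Proposition 4.4 directly, and obtain a contradiction in both cases.

| $(c,\chi)$ | $N_0$ | bound on $d$ | $x$ | $d\,\Phi_3(x)/6$ |
|---|---|---|---|---|
| $(2,3)$ | $14$ | $59$ | $0.619$ | $<2.993$ |
| $(3,4)$ | $24$ | $83$ | $0.66$ | $<3.988$ |

*Step 3: $n=3$ and $2\le\chi=c\le9$.* By (2), $\dim V^1\le2$ and $\dim V^2\le1$. If a two-dimensional component of $V^1$ contains the origin, Lemma 4.5 gives a fibre $F$ of genus at least $c+1$. Then $v\ge2v(F)\ge4c$, contrary to our assumption.

Otherwise we use the derivative complex, following Lazarsfeld and Popa [LP]. Cup product with $w\in H^1(\mathcal O_X)$ is exact on $H^\bullet(\mathcal O_X)$ in degrees below three, unless $w$ is tangent to $V^1\cup V^2$ at the origin [EL, Theorem 1.2]. There are finitely many such directions. So on a general hyperplane $\mathbb P^{q-2}\subset\mathbb P(H^1(\mathcal O_X))$ we get an exact sequence of vector bundles
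$$0\to\mathcal O(-3)\to\mathcal O(-2)^q\to\mathcal O(-1)^h\to\mathcal O^{p_g}\to\mathcal E\to0,\qquad h=h^2(\mathcal O_X).$$

The bundle $\mathcal E$ is globally generated of rank $\chi=q-3$. Its Chern classes $\gamma_j(h)$ are given by
$$\sum_j\gamma_j(h)\,t^j=\frac{(1-2t)^q}{(1-t)^h(1-3t)}.$$
Thus $\gamma_j(h)\ge0$ for $j\le q-3$, and $\gamma_{q-2}(h)=0$.

Expanding the series gives the following table. In each column all of $\gamma_0(h_0),\dots,\gamma_{q-2}(h_0)$ are positive.

| $q$ | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|
| $h_0$ | 10 | 14 | 18 | 23 | 28 | 32 | 37 | 42 |
| $\gamma_{q-2}(h_0)$ | 2 | 8 | 9 | 382 | 4312 | 3813 | 48606 | 418212 |
| $\gamma_{q-2}(h_0-1)$ | −2 | −8 | −50 | −160 | −144 | −11334 | −72085 | −506526 |

Raising $h$ by one replaces the sequence $(\gamma_j)$ by its partial sums. So $h\ge h_0$ gives $\gamma_{q-2}(h)>0$, while $h<h_0$ gives $\gamma_{q-2}(h_0-1)\ge0$. Both are contradictions. ∎

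## 5. Severi type inequalities and varieties on the Severi lines

We first show that Theorem A is sharp, and then prove Theorems A and B.

### 5.1 Examples

**Example 5.1** (compare the double covers of $C\times E$ in [Co]). Let $C$ be a curve of genus $c+1$, and let $(B,\Theta)$ be principally polarized of dimension $n-1\ge2$. Let $L=D\boxtimes\Theta$, with $\deg D\ge0$ and $c+\deg D>0$.

Consider a flat double cover of $C\times B$ with associated line bundle $L$ and canonical singularities. Its canonical bundle is the pull-back of the ample bundle $(K_C+D)\boxtimes\Theta$. Also $H^1(L^{-1})=0$. Hence
$$q=n+c,\qquad\chi=c+\deg D,\qquad v=4c+2\deg D=2\chi+2c.$$
Smooth examples exist for every $\deg D$. Indeed, take for $C$ a double cover of $\mathbb P^1$ and for $D$ a multiple of a ramification point; then $|2L|$ is free.

**Example 5.2.** Let $\Theta_k$ denote a smooth theta divisor of dimension $k$. The threefolds $\Theta_3$, $\Theta_1\times\Theta_2$ and $\Theta_1\times\Theta_1\times\Theta_1$ have $(v,\chi,c)=(4,1,1)$, $(6,1,2)$ and $(8,1,3)$. They attain equality in Theorem A, and their Albanese morphisms are embeddings.

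### 5.2 Severi type inequalities

Call a variety *special* if it is birational to one of the following:

- a curve of genus $m+1\ge2$, with $(v,\chi,c)=(2m,m,m)$;
- the symmetric square of a curve of genus three, with $(v,\chi,c)=(3,1,1)$;
- a product of two curves of genus two, with $(v,\chi,c)=(4,1,2)$.

**Lemma 5.3.** *Let $X\to Z$ be a fibration with special general fibre $F$. If $q(X)=q(Z)+q(F)$, then $X$ is birational to $Z\times F$.*

*Proof.* The Hodge structure $H^1(F)$ is constant. So, over an open subset of $Z$, the relative Albanese variety is a torsor under a constant Abelian variety $B$.

The fibre $F$ is birational to its Albanese image, which has trivial stabilizer. By Torelli's theorem this image is determined, up to translation and sign, by a principal polarization of $B$. There are countably many polarizations, so the general image is a translate of a fixed subvariety of $B$. The translation is unique, and it trivializes both the torsor and the family. ∎

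**Proof of Theorem A.** We argue by induction on $n$. Let $T$ be of general type and maximal Albanese dimension, with $\dim T<n$ and $\chi(T)>0$. Then
$$v(T)\ge2c(T),\qquad\text{and}\qquad v(T)\ge2c(T)+2\ \text{ unless $T$ is special}.\tag{4}$$
For surfaces this follows from [DLL, Theorem 1.1], recalled in the Introduction. In higher dimension it follows from the induction hypothesis.

If $c=0$, the theorem is the Severi inequality. Let $c\ge1$ and $Y=a(X)$.

*Case 1: $Y$ is degenerate.* Some image $Z_0$ of $Y$ in a quotient of $A$ is a proper subvariety of dimension less than $n$. Dividing by its connected stabilizer, we may take $Z_0$ of general type (Ueno). It has positive dimension because it generates the quotient. If $Y$ is not of general type, we choose for $Z_0$ the quotient of $Y$ by its connected stabilizer.

Let $X\to Z$ be the Stein factorization of $X\to Z_0$, with general fibre $F$. Let $b$ be the codimension of $a(F)$ in the Abelian variety it generates. Then
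$$c=c(Z)+b,\qquad b\le c(F),\qquad c(Z)\ge1,\qquad\chi(Z)>0.$$
By Theorem 2.1 it is enough to have
$$v(Z)\,v(F)\ge4\bigl(c(Z)+b\bigr).\tag{5}$$

If $Y$ is not of general type, then $b=0$, and (5) follows from (4) and Theorem 1.3.

If $Y$ is of general type, so is $a(F)$. Hence $b\ge1$ and $\chi(F)>0$. By (4), inequality (5) holds as soon as $v(Z)\ge2c(Z)+2$ or $v(F)\ge2b+2$.

If neither holds, then $Z$ and $F$ are special and $c(F)=b$. So $X$ is birational to $Z\times F$ by Lemma 5.3. The invariants $v$ and $\chi$ are multiplicative and $c$ is additive. For a curve times a special surface, $v-2\chi-2c$ equals $2m-2$ or $4m-4$. For two special surfaces it equals $3$, $4$ or $6$. So the theorem holds here too.

*Case 2: $Y$ is nondegenerate and $a$ is birational.* By Theorem 4.6 we may assume $c=1$. If $\chi\ge2$, Proposition 2.3 gives $v\ge3\chi\ge2\chi+2$. Let $\chi=1$; we must prove $v\ge4$.

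Pareschi [Pr, §5] proved that $X$ is birational to a theta divisor if $\chi=1$, $q>n$ and $\operatorname{codim}V^i>i+1$ for $0<i<n$. An irreducible theta divisor has canonical singularities [EL], so in that case $v=n+1\ge4$.

Otherwise Lemma 4.5 gives a fibration $X\to Z$ with $v(X)\ge v(F)$, where $F$ generates an Abelian variety of dimension $\dim F+1$. Suppose $v(F)<4$. By (4), $F$ is special with $c(F)=1$. By Lemma 5.3, $X$ is birational to $Z\times F$. The projection to $\operatorname{Alb}(F)$ then contradicts nondegeneracy.

*Case 3: $Y$ is nondegenerate and $\deg a\ge2$.* We prove the strict inequality by induction on $\deg a$, as in [LZ]. If $a$ is composed with an involution, the quotient has the same Albanese variety and the same Albanese image. Proposition 2.2 then applies.

Otherwise $\deg a\ge3$. By Case 2 and (2), a resolution of $Y$ has $v\ge4c$, so $v(X)\ge12c$. Proposition 2.3(2) gives
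$$v-2\chi\ge\tfrac3{17}\,v\ge\tfrac{36}{17}\,c>2c.\qquad∎$$

### 5.3 Varieties on the Severi lines

**Proof of Theorem B.** One implication is Example 5.1. Conversely, suppose that $v=2\chi+2c<3\chi$ and $c\ge1$.

By Proposition 2.3, $a$ is not birational. The inequality is strict in Case 3, so we are in Case 1. The products of special varieties are excluded, because their Albanese morphisms are birational. Hence (5) holds, and both (5) and Theorem 2.1 are equalities. Since $v\ne4\chi$, the base $Z$ is a curve $C$, and
$$v(F)=2+2b/c(C)\le2b+2.$$

Suppose $b\ge1$, so that $a(F)$ is of general type. The curve $C$ embeds in its Jacobian, so $F\to a(F)$ has degree $\deg a\ge2$. By (4), $v(F)\ge2\max\{3,2b\}>2b+2$, a contradiction. Thus $b=0$, $g(C)=c+1$ and $v(F)=2$.

By Theorem 1.3, $F$ is birational to a double cover of $\operatorname{Alb}(F)$ associated with a principal polarization. In particular $q(X)=g(C)+q(F)$. As in Lemma 5.3, the relative Albanese variety is a torsor under a constant $(B,\Theta)$, and the unique theta divisor trivializes it.

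So $X$ is birational to a normal flat double cover $X_0$ of $C\times B$. By the see-saw principle its associated line bundle is $L=D\boxtimes\Theta$. Since $2L$ is effective, $\deg D\ge0$.

It remains to show that $X_0$ has canonical singularities. The anti-invariant part of the direct image of $\omega_X$ is
$$\mathcal G=\mathcal J\otimes\bigl((K_C+D)\boxtimes\Theta\bigr),$$
where $\mathcal J$ is an ideal with cosupport of codimension at least two.

By [CJ], the direct image of $\omega_X$ on $\operatorname{Jac}(C)\times B$ is a direct sum of torsion twists of pull-backs of M-regular sheaves on quotients. The summand $\mathcal G$ is indecomposable and $\chi(\mathcal G)=\chi>0$. So $\mathcal G$ is M-regular, and it is generated by the sections of its general twists.

These sections have the form $s\boxtimes\theta$, where $\theta$ defines a general translate of $\Theta$. Such a $\theta$ is a nonzerodivisor modulo $\mathcal J$. Hence $\mathcal J$ is generated by functions pulled back from $C$, so it is invertible, and therefore trivial.

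Thus the direct image of $\omega_X$ on the Gorenstein variety $X_0$ is $\omega_{X_0}$, and $X_0$ has canonical singularities. As $K_{X_0}$ is ample, $X_0$ is the canonical model. Finally, by Example 5.1, the condition $v<3\chi$ is equivalent to $\deg D>c$. ∎
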